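# Steady motional entanglement between two levitated nanoparticles at any distance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Existing proposals for steady, unconditional entanglement of remote levitated nanoparticles fail beyond a finite fiber loss once heating is included. We show that this cutoff can be removed. The light scattered by each particle is mixed with one beam of a central photon-pair source and counted, and each particle is displaced according to the time since its own last click. No run is discarded and no message is exchanged. We prove that the logarithmic negativity and the distillable entanglement of the steady state are at least proportional to the square root of the end-to-end transmissivity, at every distance and at a fixed heating rate. For distillable entanglement this scaling is optimal, up to a logarithm, among schemes without communication. We also find the sharp limit of Gaussian schemes with a central source, which vanishes at a finite distance. The proofs keep the counter-rotating terms and the photon recoil.

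*Introduction.*— Entanglement shared by distant massive objects is a resource for quantum networks and a probe of macroscopic quantum mechanics. It has been heralded [1] and, over short distances, stabilized [2] in clamped oscillators. Levitated nanoparticles have reached the motional ground state [3], and their stationary entanglement with light has been reported [4].

Li and Yin [5] proposed to entangle two such particles unconditionally by a Bell-like homodyne detection of their cavity outputs. Neglecting recoil, they found steady entanglement for an efficiency above about 0.8 per arm, which corresponds to a separation of 12 km. No Gaussian measurement at the midpoint can swap entanglement once each arm loses half of its light [6]. Optical loops give transient or conditional entanglement over meters [7], and wire-mediated coupling also has a finite range [8]. Cascaded links [9] and the absorption of two-mode squeezed light [10] tolerate more loss, but we show below that heating cuts them off too. Photon counting tolerates loss [11,12], but the entanglement in those proposals is conditioned on a click.

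In this letter we construct an unconditional steady state that is entangled at every distance. The geometry and its square-root rate come from the midpoint-source protocol for heralded qubit memories [13]. Storing outcomes in local registers is a known way to retain conditional entanglement [14], and feedback on the time since the last click is treated in Ref. [15]. Our contribution is to show that one continuously heated motional mode can be both the memory and the register, under a local condition that does not involve the distance.

*Model.*— Each of two identical nodes $\xi=A,B$ holds a nanoparticle with a torsional or center-of-mass mode $b$. We write $Q=b+b^\dagger$ and $P=i(b^\dagger-b)$, set $\hbar=1$, and use natural logarithms. Coherent scattering into a cavity mode $a$ with decay rate $\kappa$ gives [5]

$$H=\Delta a^\dagger a+\omega b^\dagger b-g(a+a^\dagger)Q-f(t)Q. \tag{1}$$

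The Gaussian force, with $\langle f(t)f(t')\rangle=\Gamma\delta(t-t')$, describes recoil and gas heating at $\Gamma$ phonons per unit time. The cooperativity is $C=4g^2/(\kappa\Gamma)$.

More generally, a *node* is any stable linear Langevin system that contains $b$, is driven by Gaussian white noise, and has an output $a^{\rm out}=L-a^{\rm in}$. Here $a^{\rm in}$ is in vacuum and $L$ is linear in the node variables. For the cavity output, $L=\sqrt\kappa\,a$.

The stationary motional state $\rho_0$ has zero mean and covariance matrix $V$. It is a thermal state of a Bogoliubov mode $\beta$, and we assume that its occupation $n$ is nonzero. From $u=\langle\beta L\rangle$ and $v=\langle\beta^\dagger L\rangle$ we define a signal rate and a noise rate,

$$S=\frac{|u|^2-|v|^2}{n(n+1)},\qquad R=\langle L^\dagger L\rangle-\frac{|u|^2}{n+1}-\frac{|v|^2}{n}. \tag{2}$$

A nondegenerate parametric oscillator sits at the midpoint. It has amplitude decay rate $B$ and pump amplitude $x<1$ relative to threshold, and it is phase locked to the tweezers. Its beams $s_A,s_B$ reach the nodes through equal fibers of transmissivity $\eta$, so the end-to-end transmissivity is $\eta^2$. The source is stationary and independent of the nodes, so the propagation delay drops out.

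Each node mixes $s_\xi$ with $a^{\rm out}_\xi$ on a balanced beam splitter and counts photons at one port with efficiency $\varepsilon>0$. We put $\theta=\varepsilon/2$ and write the dark-count rate as $\theta R_d$. No sideband filter is used.

The feedback is local. Let $T$ be the time since the last click at a node. For a bin width $\delta$ and an integer $j_m$, set

$$j=\lceil T/\delta\rceil\ \ \text{if}\ T\le j_m\delta,\qquad j=0\ \ \text{otherwise}. \tag{3}$$

The controller keeps the particle displaced by $j\Lambda$ along $Q$. When $j$ changes, it applies the corresponding displacement. Between changes it adds to $H$ the terms $-\omega j\Lambda Q/2+gj\Lambda(a+a^\dagger)$, which are a holding force and a coherent cavity drive. For a general node it likewise cancels the classical terms that the displacement produces in the Langevin equations and in the output.

The co-moving variables and the counts therefore evolve exactly as without feedback. Since $j$ depends only on a finite past, the two motional modes approach a unique time-independent state $\rho_{AB}$, averaged over all records.

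*Results.*— We denote the logarithmic negativity by $E_N$ and the distillable entanglement by $E_D$.

**Theorem 1.** *Suppose that $S>0$ and*

$$y\equiv\frac{R+R_d}{S}<y_*=\frac{\sqrt2-1}{2}\approx0.207. \tag{4}$$

*There are constants $c_1,c_2,c_3>0$, which depend only on the node and its detector, with the following property. For every $\eta\in(0,1]$ the source and the feedback can be set so that*

$$E_N(\rho_{AB})\ge\ln(1+c_1\eta),\qquad E_D(\rho_{AB})\ge c_2\eta, \tag{5}$$

*with at most $c_3\eta^{-2}\ln(2/\eta)$ phonons per particle on average.*

The proof is in Secs. I–III of the Supplemental Material. A coincidence can come from a source pair or from one photon scattered by each particle, and the interference of these alternatives entangles the motion. We take $B\propto1/\eta$, which holds the received flux fixed, so the quality of a coincidence does not depend on the distance. Only the coincidence window shrinks, as $\delta\propto\eta$. The displacements separate the entangled events from all others in phase space, so averaging over the records does not wash them out.

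Condition (4) can be met with the recoil light itself. Collect a part of it that accounts for a heating rate $\gamma_c>0$, and remove the elastic carrier. Up to a phase, this port has $L=\sqrt{\gamma_c}\,Q$ [7]. Inserting $Q=z\beta+z^*\beta^\dagger$ in Eq. (2) gives

$$R=0,\qquad S=\frac{\gamma_cV_{QQ}}{n(n+1)}>0. \tag{6}$$

The only remaining requirement is $R_d<y_*S$. **Without dark counts there is no threshold in fiber loss, heating rate, temperature, collection efficiency or detector efficiency.**

The cavity output of the node of Ref. [5] also satisfies Eq. (4). We take its values $\omega=2\pi\times128$ kHz, $\Delta=\omega$ and $g=0.4\omega$, with gas at 300 K and $10^{-4}$ Pa. Including recoil, we use $\Gamma=0.036\omega$. Table I evaluates the closed formulas of Sec. VI for three linewidths.

| $\kappa/\omega$ | $C$ | $n$ | $S/\omega$ | $R/S$ | Gaussian cutoff | Cutoff in Theorem 1 |
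|---|---|---|---|---|---|---|
| 2 | 8.9 | 0.53 | 0.141 | 0.102 | 180 km | none |
| 4 | 4.4 | 1.57 | 0.041 | 0.049 | 139 km | none |
| 8 | 2.2 | 6.37 | 0.0053 | 0.028 | 100 km | none |

*Table I. The room-temperature node of Ref. [5]. The Gaussian cutoff is the separation at which the bound (8) vanishes, for an attenuation of 0.14 dB/km.*

For $\kappa=4\omega$ and $\varepsilon=0.98$, Eq. (4) allows $2\times10^3$ dark counts per second at any distance.

The scaling in Eq. (5) is close to the best possible.

**Theorem 2.** *Let a source send an arbitrary state of light through the two arms. Let the nodes perform arbitrary local operations, with shared randomness but without communication. If particle $A$ has mean phonon number $\bar n$, then*

$$E_D(\rho_{AB})\le2\eta\,[1+\ln(1+\bar n)]. \tag{7}$$

The proof is in Sec. IV. At any energy polynomial in $1/\eta$, even perfect local quantum memories could improve $E_D$ by at most a factor of order $\ln(1/\eta)$.

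Next we determine what Gaussian operations can achieve. A *Gaussian central-source scheme* sends any Gaussian state through the arms. Each node passively divides the received light between its cavity and a local Gaussian measurement. This measurement also acts on the cavity output and may use local ancillas. The outcomes may be exchanged, and they drive stable linear feedback. The force $f$ is not monitored.

**Theorem 3.** *For nodes described by Eq. (1), with any $g,\Delta,\omega,\kappa$, every Gaussian central-source scheme has steady entanglement*

$$E_N\le\max\left\{0,\,-\tfrac12\ln\big[(1-\eta)(1-\eta+1/C)\big]\right\}. \tag{8}$$

*In particular, the particles are separable if*

$$\eta\le\eta_c=1+\frac1{2C}-\sqrt{1+\frac1{4C^2}}. \tag{9}$$

*At fixed $C$, the bound is approached for $g^2/\kappa\ll\omega\ll\kappa$ with strong source squeezing and ideal homodyne detection.*

The proof is in Sec. V. It also shows that a one-way Gaussian cascade into such a node fails for $2\eta^2\le\eta_c$. The optimal receiver is a feedback state transfer of the kind proposed in Ref. [16].

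Passive absorption of squeezed light [10] requires $\eta>2/C$ in the resolved-sideband limit, whereas $\eta_c<1/(2C)$. For $C=4.4$ the Gaussian optimum is $E_N=1.3$ at 12 km, where the entanglement of Ref. [5] ends, and $E_N=0.10$ at 100 km.

At such distances the Gaussian scheme is the practical choice. The constants in Theorem 1 are small, and we have not optimized them. The theorem also assumes stable optical phases, exact timing, instantaneous feedback and a harmonic trap. The required time resolution scales as $\eta$ and the largest displacement as $\eta^{-1}\sqrt{\ln(1/\eta)}$, so these technical demands will limit a given apparatus.

*Conclusion.*— Loss and heating place no limit on the distance over which two levitated nanoparticles can be kept unconditionally entangled. Photon counting and local feedback give entanglement that scales as the square root of the end-to-end transmissivity, also where every Gaussian central-source scheme leaves the particles separable. The best prefactor remains open, as does the need for the logarithm in Eq. (7).

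---

# Supplemental Material

## I. Motional state after a click

Sections I and II use the co-moving variables. For an operator $O$ of the motional mode at time $0$, and for $T>0$, define $K_T$ and $J_T$ by

$${\rm Tr}(K_TO)=\langle O\,a^{\rm out}(-T)\rangle,\qquad {\rm Tr}(J_TO)=\langle a^{{\rm out}\dagger}(-T)\,O\,a^{\rm out}(-T)\rangle. \tag{S1}$$

Let $|\Psi\rangle$ purify the node and its baths. The vacuum input annihilates $|\Psi\rangle$, so $a^{\rm out}$ can be replaced by $L$ in Eq. (S1). As $T\to0$, the vector $L(-T)|\Psi\rangle$ tends to $L(0)|\Psi\rangle$ in norm. Hence $K_T\to K_0$ and $J_T\to J_0$ in trace norm.

To find these limits, split

$$L=\ell+L_\perp,\qquad \ell=\frac{u}{n+1}\beta^\dagger+\frac vn\beta .$$

Then $\langle\beta L_\perp\rangle=\langle\beta^\dagger L_\perp\rangle=0$ and $\langle L_\perp^\dagger L_\perp\rangle=R$. Wick's theorem gives $\langle OL_\perp\rangle=\langle\ell^\dagger OL_\perp\rangle=0$ and $\langle L_\perp^\dagger OL_\perp\rangle=R\langle O\rangle$. Therefore

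$$K_0=\ell\rho_0,\qquad J_0=\ell\rho_0\ell^\dagger+R\rho_0 .$$

Since $\rho_0\propto[n/(n+1)]^{\beta^\dagger\beta}$, moving $\ell$ through $\rho_0^{1/2}$ gives

$$\ell\rho_0^{1/2}=\sqrt S\,\rho_0^{1/2}d^\dagger,\qquad d^\dagger=\frac{u\beta^\dagger+v\beta}{\sqrt{|u|^2-|v|^2}} .$$

The hypothesis $S>0$ ensures that $[d,d^\dagger]=1$. We obtain

$$K_0=\sqrt S\,\rho_0^{1/2}d^\dagger\rho_0^{1/2},\qquad J_0=\rho_0^{1/2}(S\,d^\dagger d+R)\rho_0^{1/2}. \tag{S2}$$

Both sidebands are thus contained exactly in the single mode $d$.

## II. Motional state after a coincidence

The received beams are Gaussian with zero mean. Up to conjugation, their only normally ordered pair correlations are $m(t)=\langle s_A(t)s_B(0)\rangle$ and $N(t)=\langle s_\xi^\dagger(t)s_\xi(0)\rangle$. These are [17]

$$m(t),\,N(t)=\frac{\eta xB}{2}\left[\frac{e^{-(1-x)B|t|}}{1-x}\pm\frac{e^{-(1+x)B|t|}}{1+x}\right], \tag{S3}$$

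with the upper sign for $m$. Fix $x\in(0,1)$ such that $y'=y+x/2<y_*$, and choose

$$B=\frac{S(1-x^2)}{2x\eta}. \tag{S4}$$

Then, for every $\eta$,

$$m(0)=S/2,\qquad N(0)=xS/2,\qquad |m(t)-S/2|\le SB|t|. \tag{S5}$$

Each counter sees the field $\sqrt\theta\,(a^{\rm out}_\xi+s_\xi)$ plus vacuum. Let $\theta^2G\,dT_A\,dT_B$ be the unnormalized motional state given clicks at $-T_A$ and $-T_B$, whatever other clicks occur. The two nodes and the source are independent, and $\langle s_A^\dagger s_B^\dagger s_Bs_A\rangle=N(0)^2+m^2$. The photodetection formula therefore gives

$$G=(J_{T_A}+N'\rho_0)\otimes(J_{T_B}+N'\rho_0)+m^2\rho_0\otimes\rho_0+m\,(K_{T_A}\otimes K_{T_B}+{\rm H.c.}), \tag{S6}$$

where $N'=N(0)+R_d$ and $m=m(T_A-T_B)$.

At $T_A=T_B=0$, Eqs. (S2) and (S5) reduce this to

$$G_0=S^2(\rho_0\otimes\rho_0)^{1/2}\,\mathcal H\,(\rho_0\otimes\rho_0)^{1/2},$$

$$\mathcal H=(d_A^\dagger d_A+y')(d_B^\dagger d_B+y')+\tfrac14+\tfrac12(d_A^\dagger d_B^\dagger+d_Ad_B). \tag{S7}$$

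Define the two-qubit operator $\mathcal W=|\Phi\rangle\langle\Phi|-\tfrac12$, where $|\Phi\rangle=(|00\rangle+|11\rangle)/\sqrt2$. It has norm $1/2$. Compress $\mathcal H$ to the Fock states $0,1$ of $d_A$ and $d_B$. Its trace against $\mathcal W$ is

$$\langle11|\mathcal H|00\rangle-\langle01|\mathcal H|01\rangle=\tfrac14-y'(1+y')>0, \tag{S8}$$

because $y'<y_*$.

These two Fock states of $d$ have exponentially decaying coefficients in the Fock basis of $\beta$, and $\mathcal H$ is a polynomial in the mode operators. The strict inequality therefore survives when they are truncated to sufficiently long finite sums $\varphi_0,\varphi_1$. The operator

$$F=\zeta\sum_{i=0,1}|i\rangle\langle\varphi_i|\rho_0^{-1/2}$$

is then bounded, and we choose $\zeta>0$ so that $\|F\|\le1$. It is a local filter from the motional mode to a qubit, and it is used only in the proof. With $\mathcal W_F=(F\otimes F)^\dagger\mathcal W(F\otimes F)$, we have

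$$4w\equiv\theta^2\,{\rm Tr}(\mathcal W_FG_0)>0 .$$

As a function of the three variables $(T_A,T_B,m)$, Eq. (S6) does not depend on $\eta$. It is trace-norm continuous at $(0,0,S/2)$. By Eq. (S5), there are therefore $W,\epsilon>0$, independent of $\eta$, such that

$$\theta^2\,{\rm Tr}(\mathcal W_FG)\ge2w\quad\text{whenever}\quad T_A,T_B\le W,\ \ |T_A-T_B|\le\epsilon/B. \tag{S9}$$

## III. Entanglement of the steady state

*Choice of parameters.* All normally ordered pair correlations of the detected fields are bounded uniformly in $\eta$, by Eqs. (S3) and (S5). By Wick's theorem, the joint densities of any two and any three clicks, dark counts included, are bounded by constants $M_2$ and $M_3$ independent of $\eta$. Decrease $W$ until $WM_3\le w$, and set

$$\delta=\frac\epsilon B=\frac{2\epsilon x}{S(1-x^2)}\,\eta,\qquad j_m=\lfloor W/\delta\rfloor. \tag{S10}$$

It suffices to treat $\eta\le\eta_0$, where $\eta_0$ is small enough that $\delta\le W$. For larger $\eta$ we attenuate the beams to $\eta_0$, which only changes the constants. Then $W/2\le j_m\delta\le W$.

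Let $\sigma_{jk}$ be the unnormalized co-moving state for the event $j_A=j$, $j_B=k$. Let $D_j$ displace $Q$ by $j\Lambda$. Then

$$\rho_{AB}=\sum_{j,k}(D_j\otimes D_k)\,\sigma_{jk}\,(D_j\otimes D_k)^\dagger,\qquad \sum_{j,k}\sigma_{jk}=\rho_0\otimes\rho_0. \tag{S11}$$

*Additional clicks.* Fix $1\le j\le j_m$. Let $n_\xi$ count the clicks at node $\xi$ in bin $j$, and let $N_\xi$ count those during the last time $W$. Let $\mathbb 1_j$ be the indicator of $j_A=j_B=j$. Every record satisfies

$$0\le n_An_B-\mathbb 1_j\le n_An_B(N_A+N_B-2). \tag{S12}$$

Indeed, $\mathbb 1_j=1$ requires $n_An_B\ge1$. If $n_An_B\ge1$ and $N_A+N_B=2$, then $n_An_B=\mathbb 1_j=1$. In the remaining cases the upper bound is immediate.

Weighting the conditional states by $n_An_B$ gives the integral of $\theta^2G$ over the bin. Thus

$$\sigma_{jj}=\theta^2\iint_{{\rm bin}\,j}G\,dT_A\,dT_B-\mathcal E_j,\qquad \mathcal E_j\ge0,\qquad {\rm Tr}\,\mathcal E_j\le2M_3W\delta^2 .$$

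The last bound holds because the right side of Eq. (S12) counts triples of distinct clicks. Equation (S9) and $\|\mathcal W_F\|\le1/2$ now give

$${\rm Tr}(\mathcal W_F\sigma_{jj})\ge2w\delta^2-M_3W\delta^2\ge w\delta^2,\qquad {\rm Tr}\,\sigma_{jj}\le M_2\delta^2. \tag{S13}$$

*Reading the displacement.* Let $\Pi_i$ project onto $Q\in[(i-\frac12)\Lambda,(i+\frac12)\Lambda)$ for $i\in\mathbb Z$. Consider the local channel

$$\mathcal R(\rho)=\sum_i|i\rangle\langle i|\otimes D_i^\dagger\Pi_i\,\rho\,\Pi_iD_i .$$

Put $\Sigma=\sum_{j,k}|jk\rangle\langle jk|\otimes\sigma_{jk}$ and $\Pi=\Pi_0\otimes\Pi_0$. The correctly read terms of $(\mathcal R\otimes\mathcal R)(\rho_{AB})$ sum to $\Pi\Sigma\Pi$. The remainder is positive. By Eq. (S11) and the Gaussian tail bound, its trace is

$$p=1-{\rm Tr}[\Pi(\rho_0\otimes\rho_0)]\le4e^{-\Lambda^2/(8V_{QQ})} .$$

The gentle-measurement inequality $\|\Sigma-\Pi\Sigma\Pi\|_1\le2\sqrt p$ then yields

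$$\|(\mathcal R\otimes\mathcal R)(\rho_{AB})-\Sigma\|_1\le3\sqrt p\le wW\delta/2, \tag{S14}$$

where the last step fixes $\Lambda$, with $\Lambda^2=O(\ln(2/\eta))$. The mean phonon number is $O(j_m^2\Lambda^2)=O(\eta^{-2}\ln(2/\eta))$.

*Entanglement.* Apply the following local operations and classical communication to $\rho_{AB}$. Both parties apply $\mathcal R$ and then the filter $F$. They declare success if both filters pass and their readings agree and lie in $\{1,\dots,j_m\}$. Let $\tau$ be the unnormalized two-qubit state on success. Equations (S13) and (S14) give

$${\rm Tr}(\mathcal W\tau)\ge j_mw\delta^2-\frac{wW\delta}4\ge\frac{wW\delta}4,\qquad {\rm Tr}\,\tau\le\Big(M_2+\frac w2\Big)W\delta. \tag{S15}$$

If they prepare $|00\rangle$ on failure, their average output $\rho'$ has $\langle\Phi|\rho'|\Phi\rangle=\frac12+{\rm Tr}(\mathcal W\tau)$. The partial transpose of $|\Phi\rangle\langle\Phi|$ has norm $1/2$, so $E_N(\rho')\ge\ln(2\langle\Phi|\rho'|\Phi\rangle)$. Such a procedure cannot increase $E_N$ [18]. Hence

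$$E_N(\rho_{AB})\ge\ln(1+wW\delta/2)=\ln(1+c_1\eta),\qquad c_1=\frac{wW\epsilon x}{S(1-x^2)} .$$

By Eq. (S15), success has probability ${\rm Tr}\,\tau\ge2\,{\rm Tr}(\mathcal W\tau)\ge c_1\eta$. The successful state has fidelity at least $\frac12+w/(4M_2+2w)$ with $|\Phi\rangle$, and this number does not depend on $\eta$. Two-qubit states whose fidelity is at least a fixed number above $1/2$ can be distilled at a fixed positive rate [19]. Thus $E_D\ge c_2\eta$, which proves Theorem 1. ∎

## IV. Upper bound without communication

We use the monogamy argument of Ref. [20]. Let $k=\lfloor1/\eta\rfloor\ge1/(2\eta)$. Divide the light launched toward $B$ into $k$ parts, each with transmissivity $\eta$. Feed each part to a copy of node $B$ that uses the same shared randomness. This gives a state of $AB_1\cdots B_k$ whose marginals on $AB_i$ all equal $\rho_{AB}$.

The squashed entanglement $E_{\rm sq}$ is half the infimum of the conditional mutual information over all extensions, and it bounds $E_D$ from above [21]. The chain rule gives

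$$2kE_{\rm sq}\le\sum_{i=1}^kI(A{:}B_i|B_1\cdots B_{i-1})=I(A{:}B_1\cdots B_k)\le2\mathcal S(\rho_A),$$

where $\mathcal S$ is the von Neumann entropy. The thermal state maximizes the entropy at given $\bar n$, so $\mathcal S(\rho_A)\le1+\ln(1+\bar n)$. This proves Theorem 2. ∎

## V. Gaussian schemes

*Upper bound.* We subtract all means and write $\langle|Z|^2\rangle=\langle ZZ^\dagger+Z^\dagger Z\rangle$, which equals 1 for a vacuum mode. Let $\nu$ be the smallest symplectic eigenvalue of the partially transposed motional covariance matrix at time 0. Then $E_N=\max\{0,-\ln\nu\}$ [18], and the state is separable if $\nu\ge1$ [22].

The corresponding normal mode gives an operator $Z=Z_A+Z_B$, linear in the motional quadratures, with $\langle|Z|^2\rangle=\nu$. Its commutators $\chi_\xi=[Z_\xi,Z_\xi^\dagger]$ obey $\chi_A-\chi_B=1$, so $|\chi_A|+|\chi_B|\ge1$.

Linear feedback adds linear combinations of the measured observables to the open-loop quadratures. We work with open-loop operators and regroup $Z$ so that $Z_\xi$ contains the combination $Y_\xi$ of the observables measured at node $\xi$. These commute with each other and with the node variables at time 0, so $\chi_\xi$ is unchanged.

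Consider one node. For $t<0$ define the scalar functions

$$p_1=[Z_\xi,a^{{\rm in}\dagger}(t)],\qquad p_2=[Z_\xi,a^{\rm in}(t)],\qquad h=[Z_\xi,Q(t)] .$$

Define $p_1',p_2'$ in the same way with $a^{\rm out}$ in place of $a^{\rm in}$. Let $Y_0$ be the part of $Y_\xi$ in modes that bypass the cavity, and put $\alpha=[Y_0,Y_0^\dagger]$.

Stability removes the dependence on initial operators. Up to phases, $p_1,p_2,h$ are then the coefficients of $a^{\rm in},a^{{\rm in}\dagger},f$ in $Z_\xi$. For $h$ this is the linear-response formula. Computing $[Z_\xi,Z_\xi^\dagger]$ and $[Y_\xi,Y_\xi^\dagger]$ gives, with $L^2$ norms,

$$\chi_\xi=\|p_1\|^2-\|p_2\|^2+\alpha,\qquad 0=\|p_1'\|^2-\|p_2'\|^2+\alpha. \tag{S16}$$

After the loss, the joint covariance matrix of the incoming light is at least $s=1-\eta$ times the identity. Passive optics preserves this bound. The ancillas are independent and obey the uncertainty relation. Hence

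$$\nu\ge\sum_\xi\left[s\big(\|p_1\|^2+\|p_2\|^2+|\alpha|\big)+2\Gamma\|h\|^2\right]_\xi. \tag{S17}$$

The function $\psi(t)=[Z_\xi,a(t)]$ vanishes at $t=0$ and as $t\to-\infty$. The cavity equation and the input-output relation give

$$\dot\psi=-(i\Delta+\kappa/2)\psi+igh+\sqrt\kappa\,p_2,\qquad \sqrt\kappa\,\psi=p_2+p_2' .$$

It follows that

$$\frac{d|\psi|^2}{dt}=|p_2|^2-|p_2'|^2+2\,{\rm Re}(ig\psi^*h).$$

We integrate and use the Cauchy–Schwarz inequality with $\|\psi\|\le(\|p_2\|+\|p_2'\|)/\sqrt\kappa$. The same argument applies to $a^\dagger$, so

$$\big|\|p_i\|-\|p_i'\|\big|\le\frac{2g}{\sqrt\kappa}\|h\|=\sqrt{C\Gamma}\,\|h\|,\qquad i=1,2. \tag{S18}$$

Set $U_1=(\|p_1\|^2+\max\{\alpha,0\})^{1/2}$ and $U_2=(\|p_2\|^2+\max\{-\alpha,0\})^{1/2}$. By Eq. (S16), $U_1^2-U_2^2=\chi_\xi$, while the primed versions of $U_1$ and $U_2$ are equal. Equation (S18) then shows that $q=|U_1-U_2|\le2\sqrt{C\Gamma}\|h\|$. For $\chi_\xi\ne0$, the bracket in Eq. (S17) is therefore at least

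$$\frac s2\Big(q^2+\frac{\chi_\xi^2}{q^2}\Big)+\frac{q^2}{2C}\ge|\chi_\xi|\sqrt{s(s+1/C)} .$$

For $\chi_\xi=0$ the final bound is trivial. Summing over the nodes gives $\nu\ge\sqrt{s(s+1/C)}$, which proves Eqs. (8) and (9).

*Cascade.* Now let $A$ be any Gaussian sender, joined to $B$ by a fiber of transmissivity $\eta^2<1/2$. Let $\mathcal N$ be the squared norm of the coefficients of the incoming light in $Z_B$. The part of $Z$ that involves the sender and its launched field contributes at least $|\chi_A|-\eta^2\mathcal N$, by the uncertainty relation. The vacuum admitted by the loss and by unused ports contributes at least $(1-\eta^2)\mathcal N$.

The preceding estimate thus applies to $B$ with $s=1-2\eta^2$, and gives $\nu\ge|\chi_A|+|\chi_B|\sqrt{s(s+1/C)}$. This is at least 1 when $2\eta^2\le\eta_c$.

*Attainment.* Take $\Delta=0$ and $\gamma=4g^2/\kappa\ll\omega\ll\kappa$. Adiabatic elimination of the cavity gives

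$$\dot b=-i\omega b+i(\sqrt\gamma X^{\rm in}+f),\qquad Y^{\rm out}=Y^{\rm in}+2\sqrt\gamma\,Q,$$

where $X$ and $Y$ are the amplitude and phase quadratures. Measure $Y^{\rm out}$ with efficiency $\varepsilon$, and add the normalized record, multiplied by $-\mu/(2\sqrt\gamma)$, to $\dot b$. In the frame rotating at $\omega$, and for $\mu\ll\omega$,

$$\dot b=-\mu b+i\Big(\sqrt\gamma+\frac\mu{2\sqrt\gamma}\Big)a_++i\Big(\sqrt\gamma-\frac\mu{2\sqrt\gamma}\Big)a_-^\dagger+\text{local noise}. \tag{S19}$$

Here $a_\pm$ are the input sidebands at $\pm\omega$. The local noise increases $\langle|b|^2\rangle$ at the rate $2\Gamma+(\varepsilon^{-1}-1)\mu^2/(2\gamma)$.

Let the source squeeze the combinations $a_\pm^A-a_\pm^{B\dagger}$ by $e^{-2r}$ over a band much wider than $\mu$. After the fibers, their noise is $s'=1-\eta+\eta e^{-2r}$ times the vacuum value. The operator $(b_A+b_B^\dagger)/\sqrt2$ is a canonical mode of the partially transposed system, so its steady variance bounds $\nu$:

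$$\nu\le\frac\gamma\mu\Big(s'+\frac1C\Big)+\frac\mu{4\gamma}\Big(s'+\frac1\varepsilon-1\Big).$$

The minimum over $\mu$ is $\sqrt{(s'+1/C)(s'+1/\varepsilon-1)}$. For $\varepsilon=1$ and $r\to\infty$ this meets the bound, which completes the proof of Theorem 3. ∎

For comparison, passive absorption on a resolved red sideband obeys $\dot b=-\gamma b/2+i\sqrt\gamma\,a_++\text{heating}$. This gives $\nu=s'+2/C$, and hence the requirement $\eta>2/C$ quoted in the main text.

## VI. Parameters of the nano-ellipsoid

The quality factor $Q_\phi=1.4\times10^9$ of Ref. [5] gives a gas heating rate $k_BT_{\rm gas}/(\hbar Q_\phi)=2.8\times10^4\ {\rm s^{-1}}$. The associated friction is below $10^{-9}\omega$ and is omitted from Eq. (1).

In the notation of Ref. [5], the dipole amplitude per unit $Q$ is $p_0=(\alpha_a-\alpha_b)E_0\phi_0\approx3.6\times10^{-31}$ C m. The Larmor formula gives the recoil rate $k_t^3p_0^2/(12\pi\varepsilon_0\hbar)\approx2.5\times10^2\ {\rm s^{-1}}$. We round the total heating rate up to $\Gamma=0.036\omega$.

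Set $\omega=\Delta=1$, and write $k=\kappa/2$, $\bar g=2g$ and $\lambda=\Gamma/g$. With $X=a+a^\dagger$ and $Y=i(a^\dagger-a)$, the Langevin equations are

$$\dot Q=P,\qquad \dot P=-Q+\bar gX+2f,$$

$$\dot X=-kX+Y+\sqrt\kappa X^{\rm in},\qquad \dot Y=-kY-X+\bar gQ+\sqrt\kappa Y^{\rm in}.$$

They are stable for $\bar g^2<1+k^2$. The stationary symmetrized moments are $V_{QP}=0$ and

$$V_{QX}=\frac{(1+k^2)(\bar g+k\lambda)+\bar g^2\lambda/k}{2(1+k^2-\bar g^2)},\qquad V_{QY}=kV_{QX}+\lambda,$$

$$V_{PX}=-\lambda,\qquad V_{PY}=-\frac{\bar g+k\lambda}2,\qquad \langle a^\dagger a\rangle=\frac{\bar gV_{QY}}{4k},$$

$$V_{QQ}=\frac{V_{QX}+kV_{QY}-V_{PY}}{\bar g},\qquad V_{PP}=V_{QQ}-\bar gV_{QX}. \tag{S20}$$

Put $\mathcal D=V_{QQ}V_{PP}-1=4n(n+1)$ and $\mathcal C=V_{QY}V_{PX}-V_{QX}V_{PY}$. For $L=\sqrt\kappa\,a$, Eq. (2) becomes

$$S=\frac{\kappa\,\mathcal C}{\mathcal D},\qquad \frac RS=\frac12+\frac{4\langle a^\dagger a\rangle\mathcal D-V_{PP}(V_{QX}^2+V_{QY}^2)-V_{QQ}(V_{PX}^2+V_{PY}^2)}{4\mathcal C}. \tag{S21}$$

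Inserting $\bar g=0.8$ and $\lambda=0.09$ gives the values behind Table I.

| $k$ | $V_{QX}$ | $V_{QY}$ | $V_{PY}$ | $V_{QQ}$ | $V_{PP}$ | $\mathcal C$ | $R/S$ |
|---|---|---|---|---|---|---|---|
| 1 | 0.675588 | 0.765588 | −0.445 | 2.357721 | 1.81725 | 0.23173 | 0.102 |
| 2 | 0.565229 | 1.220459 | −0.490 | 4.370183 | 3.91800 | 0.16712 | 0.049 |
| 4 | 0.603130 | 2.502518 | −0.580 | 13.991504 | 13.50900 | 0.12459 | 0.028 |
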